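# Wave pressure and the coexistence of uniform and oscillatory phases in nonreciprocal mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For mixtures with a spurious gradient dynamics structure we derive the condition that replaces the Maxwell construction when one of the coexisting phases oscillates. Close to the conserved-Hopf threshold the spurious pressures of the two phases differ by an amount linear in the wave intensity. For two species we obtain the coefficient in closed form, for regular as well as irregular waves. For a nonreciprocal Cahn-Hilliard model we prove that fronts between a uniform phase and a small-amplitude traveling wave exist in the infinite system and violate the Maxwell construction. The pressure difference depends on the direction of the wave, so no bulk equation of state describes this coexistence.

---

A passive mixture that separates into two phases ends in a state of equal chemical potentials and equal pressures. These conditions involve only bulk properties. Phase diagrams of gradient dynamics models like the Cahn-Hilliard model [1] therefore follow from a Maxwell construction that makes no reference to the interface.

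Such constructions have been extended to steady states of active systems with one [2] or several species [3–5]. For nonreciprocal Cahn-Hilliard (NRCH) models [6] of spurious gradient form [7], Greve, Lovato, Frohoff-Hülsmann and Thiele [8] showed that binodals can cross the conserved-Hopf threshold, and thereby predicted the coexistence of uniform and oscillatory phases. Their construction is derived for steady states. They find the oscillatory coexistence numerically in finite domains, where the static binodals hold approximately. For a quorum-sensing mixture, Duan et al. [5] found numerically that their tangent construction fails when one phase is dynamic. Time-averaged chemical potentials have been used for uniform phases with edge currents [9], and the bulk waves near onset are analyzed in Refs. [10,11]. To our knowledge, neither a coexistence condition for the oscillatory phase nor an existence proof has been given.

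Here, we provide both near the Hopf threshold. We calculate the pressure that the waves exert on the interface, construct exact coexistence states, and show that no redefinition of the bulk pressure restores a Maxwell construction. The proofs are given in the Supplementary Material (SM).

We consider $N$ conserved densities $u$ that obey

$$\partial_tu=M\nabla^2\mu,\qquad \mu=\partial_uf(u)-K\nabla^2u. \tag{1}$$

The function $f$ is smooth. The constant matrices $M$ and $K$ are symmetric and invertible, but may be indefinite. The NRCH model of Ref. [8] corresponds to

$$f=\frac{f_0(u_1)}{\rho+\alpha}+\frac{f_0(u_2)}{\rho-\alpha}-u_1u_2,\quad M=\mathrm{diag}(\rho+\alpha,\rho-\alpha),\quad MK=\mathrm{diag}(1,\kappa), \tag{2}$$

with $f_0(u)=au^2/2+u^4/4$. Our energy, chemical potentials and pressure are the spurious ones of Ref. [8] divided by $\rho$.

A uniform phase $j=A,B$ is a solution branch $u_j(\mu)$ of $\partial_uf=\mu$. Its pressure is $p_j(\mu)=\mu\cdot u_j-f(u_j)$. With the Hessian $H_j=f''(u_j)$, its susceptibility is $\chi_j=H_j^{-1}$ and its diffusion matrix is $D_j=H_jM$. We write $\Delta$ for the value in $B$ minus that in $A$, and $d=\Delta u$. The Maxwell construction reads $\Delta p(\mu_0)=0$.

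We call a tie line a *Hopf end point* if all eigenvalues of $D_A$ have positive real part, $D_B$ has eigenvalues $\pm i\Omega$ with $\Omega>0$, and both $H_j+k^2K$ are invertible for all real $k$. We consider tie lines $\mu_0$ that approach such a point as a parameter $\delta$ tends to zero. Each has a static front $U(x)$ from $A$ to $B$, with uniformly exponential tails.

Let $u$ be a solution that is bounded, with its derivatives, for all times. Let $y$ denote the coordinates along the interface, if any, and $\langle\cdot\rangle$ the average over $y$ and $t$. If the ordinary average does not exist, any translation-invariant mean may be used. Equation (1) gives $\partial_x^2\langle\mu\rangle=0$, so $\bar\mu=\langle\mu\rangle$ is exactly uniform. We set $\hat\mu=\mu-\bar\mu$ and ask for $\Delta p(\bar\mu)$.

Waves of amplitude $\eta\le\delta$ and wavenumber of order $\delta$ have frequencies of order $\delta^2$ and displace the interface by an amount of order $\eta/\delta$. Accordingly, we consider solutions $u=U(x-X(y,t))+v$, with smooth $X$, for which

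$$\begin{aligned}|v|+|\mu-\mu_0|+\delta|X|+|\nabla_yX|&\le C\eta,\\ |\nabla\mu|+|\partial_tX|+|\nabla_y^2X|+|\nabla_yv|+|\nabla_y^2v|&\le C\eta\delta,\end{aligned} \tag{3}$$

with $C$ independent of $\delta$. No periodicity is assumed.

*Result 1.* Under the bounds (3), for any number of species and spatial dimensions,

$$\Delta p(\bar\mu)=-\tfrac12\langle\hat\mu\cdot\Delta\chi\,\hat\mu\rangle_{x=0}-\langle X\,d\cdot\partial_x\mu\rangle_{x=-\ell}+O(\eta^2\delta\ell^2), \tag{4}$$

where $\ell=C_0\ln(1/\delta)$ with a large constant $C_0$.

In the sharp-interface picture [12], the Maxwell condition holds at each instant at the moving interface. The first term in Eq. (4) arises because this condition is nonlinear in $\mu$. The second arises because the interface moves in a fluctuating gradient of $\mu$. Their sum resembles the acoustic radiation pressure on a melting front [13].

For two species the displacement can be eliminated. Assume $d\cdot M^{-1}d\ne0$ and choose a basis $e_1\perp d$, $e_2\parallel M^{-1}d$ with $e_1\cdot Me_1=-e_2\cdot Me_2=m$. This is possible because a Hopf instability requires an indefinite $M$. Entries of $D_j$ and of functions of $D_j$ refer to this basis. Let $\theta$ be the $e_1$-coordinate of $\hat\mu$, let $\theta_0=\theta|_{x=0}$, and let $\mathcal S$ be the power spectrum of $\theta_0$ in the frequency $\omega$ and the lateral wavevector $q$. For $\omega>0$ we define

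$$\Lambda=(q^2+i\omega D_A^{-1})^{1/2},\quad \nu=\sqrt{q^2+\frac\omega\Omega},\quad \sigma=\frac{(D_B)_{22}-i\Omega}{(D_B)_{21}},\quad w=\frac12+\frac{i(D_B)_{22}}{2\Omega},$$

with principal roots and with all coefficients taken at the end point.

*Result 2.* In addition to (3), let the power of $\theta_0$ and of $\delta(X-\langle X\rangle)$ outside the window $R^{-1}\le|\omega|/\delta^2\le R$, $|q|\le R\delta$ be $o(\eta^2)$ as first $\delta\to0$ and then $R\to\infty$. Then

$$\Delta p(\bar\mu)=2\int_{\omega>0}\Gamma\,\mathrm d\mathcal S+o(\eta^2), \tag{5}$$

$$\Gamma=\frac m2\left(D_A^{-1}-D_B^{-1}\right)_{11}+\frac m\omega\,\mathrm{Im}\left[\sigma(\Lambda_{11}+\nu)\Lambda_{21}^*\right]. \tag{6}$$

The kernel $\Gamma$ contains neither the rigidities nor the front profile, and it depends on $\omega$ and $q$ only through $q^2/\omega$. In one dimension it is a number $\Gamma_0$. Then $\Delta p=\Gamma_0\langle\theta_0^2\rangle+o(\eta^2)$, whether the waves are periodic or chaotic.

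Next, we take $a=-3/2$, $\rho=1$ and $\alpha=2$, the bulk parameters of Fig. 2(c) of Ref. [8]. The $\downarrow\downarrow$–$\downarrow\uparrow$ binodal has a Hopf end point at $u_A\approx(-1.935,-1.003)$, $u_B\approx(-0.734,0.679)$. We call its static front nondegenerate if the only bounded null vectors of $\mathcal H=f''(U)-K\partial_x^2$ are multiples of $U'$. On the unstable side of the end point we let $\delta$ be the neutral wavenumber of phase $B$.

*Result 3.* A nondegenerate static front exists at this end point for all sufficiently large $\kappa$. Fix any $\kappa\ge1$ for which one exists. Fix an angle $0\le\vartheta<90^\circ$ outside $(40^\circ,45^\circ]$ such that $1/\sin^2\vartheta$ is not an integer; $\vartheta=0$ is allowed. Then, for all but countably many tie lines near the end point on its unstable side, Eq. (1) has exact time-periodic solutions that tend to $u_A(\bar\mu)$ as $x\to-\infty$ and to a traveling wave as $x\to+\infty$. The intensity $I=\langle\theta^2\rangle_{x=\infty}$ can be arbitrarily small, and the angle of incidence tends to $\vartheta$ as $I\to0$. These solutions obey

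$$\Delta p(\bar\mu)=[\Pi(\vartheta)+o(1)]\,I,\qquad \Pi(\vartheta)=\frac{2\Gamma\cos^2\vartheta}{|w|^2\cos^2\vartheta+|\Lambda_{11}+w\nu|^2}, \tag{7}$$

as first $I\to0$ and then $\delta\to0$. Here $\Pi$ is evaluated at $\omega=\Omega$ and $q=\sin\vartheta$. Moreover, $\Gamma_0<0$, $\Pi(0)<0$, and $\Pi\to0$ at grazing incidence.

With $e_1=(d_2/d_1,-1)$ the formulas give $\Gamma_0\approx-1.5$ and $\Pi(0)\approx-1.8$. Hence the uniform phase does not lie on the static binodal. For given waves, Eq. (7) fixes the coexistence line in the $\bar\mu$-plane. The coexisting densities are $u_A(\bar\mu)$ and, from the average of $\mu$ over the wave,

$$\langle u\rangle=u_B(\bar\mu)-\tfrac12\chi_B\langle f'''[\hat u,\hat u]\rangle+o(I),\qquad \hat u=u-\langle u\rangle.$$

One might hope to absorb the correction into a modified pressure of the oscillatory phase. This is impossible. Choose two admissible angles with different $\Pi$, and a tie line near the end point that is admissible for both. Suppose that a function $\Phi(\bar\mu,I)$ is differentiable at $(\mu_0,0)$ and vanishes on all coexistence states. The static fronts approach this point along the direction $(e_1,0)$. Subsequences of the two families of Result 3 approach it with different limits of $d\cdot(\bar\mu-\mu_0)/I$. These three directions are independent, so $\nabla\Phi=0$. *Thus no regular condition on the bulk variables $\bar\mu$ and $I$ determines coexistence.* This differs from the wall dependence of the pressure of active fluids [14]: it occurs at a free interface, in a model whose steady states do have an equation of state.

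To conclude, the spurious Maxwell construction is the zeroth order in the wave intensity of the coexistence condition (4)–(7), and the first order depends on the orientation of the waves. If one-dimensional waves saturate at $\langle\theta_0^2\rangle\sim\delta^2$, the binodal shift is linear in the distance from threshold. Our results are limited to the vicinity of the end point. For saturated or chaotic waves, the bounds (3) and the spectral condition remain hypotheses. The states of Result 3, for which we prove them, lie near the edge of the unstable band, and we make no claim of stability. For $\kappa=1$, Result 3 is conditional on the static front.

---

# Supplementary material

Sections S1 and S2 prove Results 1 and 2. Section S3 locates the Hopf end point and constructs the static front. Sections S4 to S6 complete the proof of Result 3.

## S1. Averaged pressure balance

We write $U_X=U(x-X)$, $H_X=f''(U_X)$ and $b=\mu|_{x=0}-\mu_0$. Note that $|X|\le C$. We choose $C_0$ such that the tails of $U$, and the Green's functions of $H_j-K\partial_x^2$, are $O(\delta^3)$ at distance $\ell/4$.

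Subtracting the front equation from the definition of $\mu$ gives

$$H_Xv-Kv_{xx}=\mu-\mu_0+K\nabla_y^2u-\tfrac12f'''(U_X)[v,v]+O(\eta^3). \tag{S1}$$

By (3) and $\eta\le\delta$, the right-hand side is $\mu-\mu_0+O(\eta\delta)$. Hence $v_{xx}$ and $v_x$ are $O(\eta)$.

For $|x|\ge\ell$ we apply the Green's function to $v(x')-\chi_j(\mu(x)-\mu_0)$, cut off at $|x'-x|=\ell/2$. The source is $O(\eta\delta(1+|x'-x|))$, so

$$v=\chi_j(\mu-\mu_0)+O(\eta\delta),\qquad v_x=O(\eta\delta)\qquad(|x|\ge\ell). \tag{S2}$$

Multiplying Eq. (S1) by $U_X'$ and integrating removes its left-hand side:

$$\int U_X'\cdot(\mu-\mu_0)\,\mathrm dx=\frac12\int v\cdot H_X'v\,\mathrm dx-\int U_X'\cdot K\nabla_y^2u\,\mathrm dx+O(\eta^3). \tag{S3}$$

In particular,

$$d\cdot b=O(\eta\delta). \tag{S4}$$

We now evaluate the three integrals in Eq. (S3). For the first one on the right we use

$$v\cdot H_X'v=\partial_x(v\cdot H_Xv-v_x\cdot Kv_x)-2v_x\cdot(H_Xv-Kv_{xx}).$$

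On $|x|\le\ell$ the last bracket is $b+O(\eta\delta\ell)$. With Eq. (S2) we obtain

$$\int v\cdot H_X'v\,\mathrm dx=b\cdot\Delta\chi\,b-2b\cdot\Delta\chi\,b+O(\eta^2\delta\ell^2).$$

For the second one, averaging and integrating by parts in $y$ gives

$$-\int\langle U_X'\cdot K\nabla_y^2u\rangle\,\mathrm dx=\langle|\nabla_yX|^2\rangle\int U''\cdot KU'\,\mathrm dx+O(\eta^2\delta)=O(\eta^2\delta).$$

Since $\langle\hat\mu\rangle=0$ at every $x$, the left-hand side of Eq. (S3) has the average

$$d\cdot(\bar\mu-\mu_0)-\int\langle(U_X-U)\cdot\mu_x\rangle\,\mathrm dx.$$

Into this we insert the exact mass balance

$$\mu_x(x)=\mu_x(-\ell)+\int_{-\ell}^x(M^{-1}u_t-\nabla_y^2\mu)\,\mathrm dx'. \tag{S5}$$

Because $\int(U_X-U)\,\mathrm dx=-Xd$, the term $\mu_x(-\ell)$ contributes $\langle Xd\cdot\mu_x(-\ell)\rangle$. After integration by parts in $y$, the term $\nabla_y^2\mu$ contributes $O(\eta^2\delta\ell)$. After integration by parts in $t$, the term $u_t$ contributes

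$$-\Big\langle X_t\int U_X'\cdot M^{-1}\int_{-\ell}^x(U_X+v)\,\mathrm dx'\,\mathrm dx\Big\rangle.$$

The part without $v$ is the time derivative of a bounded function of $X$ and averages to zero. The part with $v$ is $O(\eta^2\delta\ell)$. Altogether,

$$d\cdot(\bar\mu-\mu_0)+\langle Xd\cdot\mu_x(-\ell)\rangle=-\tfrac12\langle b\cdot\Delta\chi\,b\rangle+O(\eta^2\delta\ell^2).$$

Equation (4) follows from $b=\bar\mu-\mu_0+\hat\mu|_{x=0}$ and the Taylor expansion

$$\Delta p(\bar\mu)=d\cdot(\bar\mu-\mu_0)+\tfrac12(\bar\mu-\mu_0)\cdot\Delta\chi\,(\bar\mu-\mu_0)+O(\eta^3).$$

## S2. Elimination of the interface displacement

The bounded uniformly continuous functions of $(y,t)$ generate a Hilbert space with norm $\langle|g|^2\rangle^{1/2}$. Translations form a strongly continuous unitary group on it. By the spectral theorem, $\partial_t$ and $\nabla_y$ act as multiplication by $i\omega$ and $iq$. We project all fields onto the window of Result 2 with fixed $R$ and $\omega>0$. Estimates in this section refer to the Hilbert norm.

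Equations (1) and (S2) give, uniformly for $|x|\ge\ell$,

$$\hat\mu_{xx}=(q^2+i\omega D_j^{-1})\hat\mu+o(\eta\delta^2).$$

In phase $A$ this reads $(\partial_x+\Lambda)(\hat\mu_x-\Lambda\hat\mu)=o(\eta\delta^2)$. On the window, $\|e^{-\Lambda x}\|\le Ce^{-c\delta x}$ for $x>0$. Integrating from $-\infty$ therefore gives $\hat\mu_x=\Lambda\hat\mu+o(\eta\delta)$ at $x=-\ell$.

Since $MD_j$ is symmetric, $(D_j)_{12}=-(D_j)_{21}$. It follows that $(\sigma,1)$ is the left eigenvector of $D_B$ for $i\Omega$. In phase $B$ the projection $\psi=(\sigma,1)\hat\mu$ thus obeys $\psi_{xx}=\nu^2\psi+o(\eta\delta^2)$. Integrating from $+\infty$ gives $\psi_x=-\nu\psi+o(\eta\delta)$ at $x=\ell$. We need no information on the propagating component, which is why the bulk dynamics may be chaotic.

By (3) and (S4), $\hat\mu(\pm\ell)=\theta_0e_1+o(\eta)$. Writing $M^{-1}d=\lambda e_2$, Eq. (S5) gives

$$\hat\mu_x(\ell)-\hat\mu_x(-\ell)=-i\omega\lambda Xe_2+o(\eta\delta).$$

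Applying $(\sigma,1)$, we find

$$\lambda X=\frac{\sigma(\Lambda_{11}+\nu)+\Lambda_{21}}{i\omega}\,\theta_0+o(\eta/\delta).$$

Further, $d=\lambda Me_2$ implies $d\cdot\hat\mu_x(-\ell)=-\lambda m\Lambda_{21}\theta_0+o(\eta\delta)$. The real part of the product of these two expressions, one of them conjugated, yields the second term of Eq. (6). The first term follows from $e_1\cdot\chi_je_1=m(D_j^{-1})_{11}$. Negative frequencies give the factor two in Eq. (5).

The kernel $\Gamma$ is bounded, since for $q^2\gg\omega$ we have $\Lambda_{21}=O(\omega/|q|)$ and $\Lambda_{11}+\nu=O(|q|)$. By the spectral hypothesis and the Cauchy-Schwarz inequality, the complement of the window contributes $o(\eta^2)$ to Eqs. (4) and (5) as $R\to\infty$. This proves Result 2.

If $\eta$ exceeds a fixed power of $\delta$, and $u$ and its derivatives are uniformly bounded, then (3) is needed only for $|x|\le\delta^{-2}$. More distant points enter sections S1 and S2 with exponentially small weights. Both results therefore also apply to large closed systems.

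## S3. Hopf end point and static front

From now on we use model (2) with $a=-3/2$ and $M=\mathrm{diag}(3,-1)$. We set $h_i=a+3u_i^2$.

We write the ends of a tie line as $u_{B,A}=(c_1,c_2)\pm l\,(1,s)$. Equal chemical potentials require

$$a+3c_1^2+l^2=3s,\qquad a+3c_2^2+s^2l^2=-1/s,$$

and equal pressures require $c_1=3s^3c_2$. Therefore

$$c_2^2=\frac{3s^3+\frac32s^2-\frac32+s^{-1}}{27s^8-3},\qquad s^2l^2=\frac32-\frac1s-3c_2^2, \tag{S6}$$

and we take $c_2<0<l$. These formulas give $|u_B|^2=0.9987$ at $s=1.400$ and $|u_B|^2=1.0005$ at $s=1.401$, to four decimals. Thus $\mathrm{tr}D_B=3(|u_B|^2-1)$ has a first zero $s_H$ in this interval and is negative to its left.

Bounding numerator and denominator separately gives $0.02611<c_2^2<0.02632$ on the interval. Consequently, the densities quoted in the main text are accurate to $0.005$. In phase $B$ we have $h_1=-h_2=h$, with $0.09<h<0.14$ and $\Omega^2=3-h^2$.

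With $e_1=(s,-1)$ and $Me_2=\sqrt3\,(1,s)$ we find $m=3s^2-1>0$ and

$$mD_{11}=3s^2h_1-6s-h_2,\quad mD_{22}=6s+3s^2h_2-h_1,\quad mD_{21}=\sqrt3\,[1+3s^2-s(h_1-h_2)].$$

At $s_H$ this gives, with every entry guaranteed to within $0.1$,

$$D_A\approx\begin{pmatrix}9.69&1.64\\-1.64&1.56\end{pmatrix},\qquad D_B\approx\begin{pmatrix}-1.56&-2.33\\2.33&1.56\end{pmatrix}. \tag{S7}$$

The symmetric part of $D_A$ is positive definite, so $\omega D_A^{-1}-iq^2$ is accretive. The square root of an accretive matrix has its numerical range in $|\arg z|\le\pi/4$ [15]. Therefore

$$0\le\arg\Lambda_{11}\le\frac\pi2,\qquad 0<\arg w<\frac\pi2,\qquad -\frac\pi2<\arg\sigma<0. \tag{S8}$$

In particular $|\Lambda_{11}+w\nu|\ge\nu/2$, so $\Pi\to0$ at grazing incidence.

Both terms of $\Gamma_0$ are negative. For the first, this follows from $(D^{-1})_{11}=D_{22}/\det D$ and Eq. (S7). For the second, note that at $q=0$ the matrix $\Lambda$ is a positive multiple of $e^{i\pi/4}(\mathrm{adj}D_A+\sqrt{\det D_A})$. Hence $\Lambda_{11}$ and $\Lambda_{21}$ both have argument $\pi/4$, and $\sigma(\Lambda_{11}+\nu)\Lambda_{21}^*$ has argument in $(-3\pi/4,0)$.

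To construct the front we measure $x$ in units of $\sqrt\kappa$:

$$\kappa^{-1}u_1''=f_0'(u_1)-3u_2-3\mu_1,\qquad u_2''=f_0'(u_2)+u_1+\mu_2.$$

Between the two phases $h_1\ge h>0$. For $\kappa=\infty$ the first equation therefore determines $u_1(u_2)$, and the second becomes $u_2''=\mathcal V'(u_2)$ with $\mathcal V''=h_2+3/h_1$. The two phases are nondegenerate minima of $\mathcal V$, and they have equal height because $\Delta p=0$. Further,

$$\frac{\mathrm d^2}{\mathrm du_2^2}\frac1{h_1}=\frac{81(10u_1^2+1)}{h_1^5}>0.$$

So $\mathcal V''$ is strictly convex and $\mathcal V'$ has at most three zeros. A single barrier separates the minima, and a heteroclinic orbit connects them.

Since $h_1>0$, the slow manifold is normally hyperbolic and persists smoothly for large $\kappa$ [16]. The planar flow on it conserves the spatial Hamiltonian, which has the same value at both saddles. The connection therefore persists.

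Eliminating the first component from $\mathcal Hv=0$ leaves the operator

$$-\partial_x^2+h_2+3(h_1-\kappa^{-1}\partial_x^2)^{-1}.$$

As a map $H^2\to L^2$ it converges in norm to $-\partial_x^2+\mathcal V''$, which is Fredholm with a one-dimensional kernel. The front is thus nondegenerate for large $\kappa$.

At fixed $\kappa$, a nondegenerate front continues analytically in $s$. Indeed, the implicit function theorem applies after adding $\beta d$ to $\mu_0(s)$, because $\int U'\cdot d\,\mathrm dx\ne0$. Conservation of the spatial Hamiltonian then forces $\beta=0$.

## S4. Reflection of waves at the front

We fix $\kappa\ge1$ and take $s$ slightly below $s_H$, so that $\delta^2=-\mathrm{tr}D_B/(1+\kappa)$. Bulk modes with squared wavenumber $Q\ge0$ are governed by $-QM(H_j+QK)$. The determinant $(h_1+Q)(h_2+\kappa Q)+3$ of $M(H_j+QK)$ is positive in both phases. Its trace vanishes only in phase $B$, at $Q=\delta^2$. The propagating branch in $B$ obeys

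$$F(\omega,Q)=\frac{i\omega}Q-i\Omega(Q)+\frac{1+\kappa}2(Q-\delta^2)=0, \tag{S9}$$

where $\Omega(Q)$ is real analytic and close to $\Omega$. The only neutral frequency is $\omega_c=\delta^2\Omega(\delta^2)$. We set $q=\delta\sin\vartheta$ and $k=\delta\cos\vartheta$.

A perturbation $(\phi,\psi)(x)e^{in(\omega_ct+qy)}$ of $(U,\mu_0)$ satisfies

$$\psi=(\mathcal H+n^2q^2K)\phi,\qquad in\omega_c\phi=M(\psi''-n^2q^2\psi). \tag{S10}$$

We show that, for fixed $n$ and small $\delta$, the bounded solutions form a one-dimensional space if $n=1$ and vanish if $n\ge2$.

Normalize a nonzero solution by $\|\psi\|_\infty=1$, and write $\phi=-XU'+v$ with $\int U'\cdot v\,\mathrm dx=0$. Nondegeneracy gives $\|v\|_{C^2}\le C(1+\delta^2|X|)$. Testing the second equation with $\max(1-\delta|x|,0)$ gives $\delta^2|X|\le C\delta(1+\|v\|_\infty)$. Hence

$$v=O(1),\qquad X=O(1/\delta),\qquad \psi'=O(\delta). \tag{S11}$$

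The last bound holds because $\int|\psi''|\,\mathrm dx=O(\delta)$ on every interval of length $1/\delta$. Testing the first equation with $U'$ now gives $\psi(\pm\ell)=\theta_0e_1+o(1)$ for some number $\theta_0$.

For $|x|\ge\ell$, up to exponentially small forcing, Eq. (S10) reads

$$\begin{pmatrix}\phi\\\psi\end{pmatrix}''=\left[n^2q^2+\begin{pmatrix}K^{-1}H_j&-K^{-1}\\ in\omega_cM^{-1}&0\end{pmatrix}\right]\begin{pmatrix}\phi\\\psi\end{pmatrix}.$$

We block-diagonalize analytically in $\omega_c$. The slow coordinate differs from $\psi$ by $O(\delta^2)$ in $C^1$, and its block is $n^2q^2+in\omega_cD_j^{-1}+O(\delta^4)$. Thus $\psi$ agrees, up to $O(\delta^2)$ in $C^1$, with a bounded sum of slow exponentials.

We evaluate $\Lambda$ and $\nu$ at $(n\omega_c,nq)$. In phase $A$ we have $\psi'=\Lambda\psi+o(\delta)$. In phase $B$, the projector $(1+D_B/i\Omega)/2$ onto the evanescent mode has the $11$-entry $w$. To leading order the $e_1$-coordinate of $\psi$ is therefore

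$$w\theta_0e^{-\nu x}+Z_1e^{\nu'x}+Z_2e^{-\nu'x},$$

where $\nu'^2=n^2q^2-Q$ and $F(n\omega_c,Q)=0$. Here $\nu'^2/\delta^2\to n(n\sin^2\vartheta-1)\ne0$.

For $n=1$ we have $\nu'=ik$, and $Z_1$ and $Z_2$ are the incident and reflected amplitudes. For $n\ge2$ the last term of Eq. (S9) is positive at the real zero of $\mathrm{Im}F$, which gives $\mathrm{Im}\,Q<0$. Then $\nu'$ lies in the open first quadrant, and boundedness requires $Z_1=0$.

Across the front, $\psi'$ jumps by a multiple of $e_2$ up to $o(\delta)$. Matching the $e_1$-coordinates gives

$$Z_1+Z_2=w^*\theta_0+o(1),\qquad \nu'(Z_1-Z_2)=(\Lambda_{11}+w\nu)\theta_0+o(\delta). \tag{S12}$$

By Eq. (S8), $\mathrm{Re}(\Lambda_{11}+w\nu+w^*\nu')\ge\nu/2$. So $Z_1=o(1)$ would imply $\theta_0,Z_2=o(1)$ and hence $\|\psi\|_\infty=o(1)$, a contradiction. This excludes bounded solutions for $n\ge2$ and shows $\|\psi\|_\infty\le C|Z_1|$ for $n=1$.

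For $n=1$ a bounded solution does exist. The system has order eight, and the solutions bounded on the left and on the right form spaces of dimension four and five. By Eqs. (S8) and (S12), $(Z_1-Z_2)/(Z_1+Z_2)$ has positive real part. Therefore

$$|Z_2|<|Z_1|,\qquad 2(|Z_1|^2+|Z_2|^2)=\left(|w|^2+\frac{|\Lambda_{11}+w\nu|^2}{k^2}+o(1)\right)|\theta_0|^2. \tag{S13}$$

We need all $n\ge2$ at once. An ordinary differential operator with hyperbolic limits is Fredholm, with index equal to the difference of the unstable dimensions [17]. For $n\ge2$ both limits of Eq. (S10) are hyperbolic and reflection symmetric. On an interval of $s$ independent of $n$, we thus have an analytic Fredholm family of index zero that is invertible near $s_H$. By the analytic Fredholm theorem it is invertible outside a discrete set. The union of these sets over $n$ is the countable set excluded in Result 3. At fixed $s$ the inverses are uniformly bounded for large $n$, where the principal part dominates.

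## S5. Waves in the oscillatory phase

We fix an admissible $s$ and seek solutions $u(x,\tau)$ that are $2\pi$-periodic in $\tau=\omega t+qy$. We replace the $\tau$-average of Eq. (1) by $\langle\mu\rangle=\bar\mu$, and denote the resulting system by $\mathcal E(u)=0$. Its small parameters $\beta$ and $\varpi$ are defined by

$$\bar\mu=\mu_0+\beta d,\qquad \omega=\omega_c(\bar\mu)-\varpi,$$

where $\omega_c(\bar\mu)$ is the neutral frequency of $u_B(\bar\mu)$.

Near $u_B(\bar\mu)$ we regard $\mathcal E(u)=0$ as an evolution equation in $x$ on Sobolev spaces of periodic functions. By section S4, the only imaginary spatial eigenvalues are the simple ones $\pm ik$ in the harmonics $n=\pm1$. The resolvent at $ik'$ is $O(1/|k'|)$ for large real $k'$, because the equation is elliptic for $q\ne0$ and parabolic for $q=0$. Under these conditions the center manifold theorem in Hilbert spaces [18] gives a four-dimensional invariant manifold. It has any prescribed finite smoothness, also in the parameters, and inherits the symmetries.

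Invariance under shifts of $\tau$ and under $x\to-x$ leads to the normal form

$$\begin{aligned}Z_1'&=\phantom{-}ik(\bar\mu)Z_1-Z_1(g_0\varpi-g_1|Z_1|^2-g_2|Z_2|^2)+\dots,\\ Z_2'&=-ik(\bar\mu)Z_2+Z_2(g_0\varpi-g_1|Z_2|^2-g_2|Z_1|^2)+\dots.\end{aligned} \tag{S14}$$

At linear order $\theta=(Z_1+Z_2)e^{i\tau}+\text{c.c.}$ For $Z_j=O(\eta)$ and $\beta,\varpi=O(\eta^2)$, the remainder is $O(\eta^5)$ and its derivative is $O(\eta^4)$. Equations of this form are familiar from convection between reflecting walls [19].

Expanding Eq. (S9) gives $g_0=1/(2k\delta^2F_Q)$, so $\mathrm{Re}\,g_0>0$. Up to a common positive factor, $g_j=(G_j+o(1))/(2ikF_Q)$, where $G_j$ are the projected cubic terms at the end point. Note that $2ikF_Q=2k\Omega\delta^{-2}(1+o(1))$.

To find the $G_j$, let $L=MH_B$, so that $L^2=-\Omega^2$. Take $Lr=-i\Omega r$ with $|r_i|^2=|M_{ii}|$. The dual vector $r^\dagger=M^{-1}r/(r\cdot M^{-1}r)$ satisfies $r_ir_j^\dagger=\frac12(1+iL/\Omega)_{ij}$. For a deviation $v$ from $u_B=(u_1,u_2)$, the nonlinear part of $(M\mu)_i$ is $3u_iv_i^2+v_i^3$.

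A quadratic term with frequency $\omega'$ and squared wavenumber $Q'$ acts through $-(L+i\gamma\Omega)^{-1}$, where $\gamma=\omega'/(\Omega Q')$. Static terms have $\gamma=0$, including the uniform one, since $\bar\mu$ is fixed. The term $Z_1^2$ has $\gamma=1/2$. The term $Z_1Z_2$ has $\gamma_\vartheta=1/(2\sin^2\vartheta)$ and gives no response if $\vartheta=0$. Therefore

$$G_1=T_c+T_0+T(\tfrac12),\qquad G_2=2T_c+2T_0+2T(\gamma_\vartheta),$$

where

$$T_c=3\sum_ir_i^\dagger r_i|r_i|^2,\qquad T_0=-36\sum_{ij}r_i^\dagger r_iu_i(L^{-1})_{ij}u_j|r_j|^2,$$

$$T(\gamma)=-18\sum_{ij}r_i^\dagger r_i^*u_i\left[(L+i\gamma\Omega)^{-1}\right]_{ij}u_jr_j^2.$$

Using $(L+i\gamma\Omega)^{-1}=(L-i\gamma\Omega)/((\gamma^2-1)\Omega^2)$, we obtain

$$\mathrm{Re}\,T_c=6,\quad \mathrm{Re}\,T_0=E,\quad \mathrm{Re}\,T(\gamma)=\frac E{2(1-\gamma)},\quad E=\frac{18h(3u_1^2-u_2^2)}{\Omega^2}.$$

For $\vartheta=0$, dropping the uniform response reproduces the long-wave coefficients that Şengül [11] derived at fixed mean densities.

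The bounds of section S3 give $0<E<1.1$. Hence

$$\mathrm{Re}\,G_1=6+2E>0,\qquad \mathrm{Re}(G_2-G_1)=6+E\left(1-\frac1{\cos2\vartheta}\right)>0$$

for all admissible angles. For small $\delta$ it follows that $\mathrm{Re}\,g_2>\mathrm{Re}\,g_1>0$.

## S6. Construction of the coexistence states

We join these waves to the front by a far-field/core decomposition [20]. Until the last step, $\delta$ is fixed and constants may depend on it. We set $\varpi=\eta^2\,\mathrm{Re}\,g_1/\mathrm{Re}\,g_0$ and consider real $Z_1(0)\in[0,2\eta]$.

Outside a small ball we smoothly replace the field (S14) by the rotation $(ikZ_1,-ikZ_2)$. Its orbits define functions $u_B(\bar\mu)+W(x,\tau)$ that solve $\mathcal E=0$ as long as the orbit stays in the ball. Given a small $\varepsilon>0$, we take the ball so small that the first two derivatives of $W$ with respect to initial data and parameters grow at most like $e^{\varepsilon x/2}$.

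Let $\zeta(x)$ rise smoothly from zero at $x\le0$ to one at $x\ge1$. We write

$$u=U+(1-\zeta)[u_A(\bar\mu)-u_A(\mu_0)]+\zeta[u_B(\bar\mu)-u_B(\mu_0)+W]+V$$

and solve

$$\mathcal E(u)-\zeta\,\mathcal E(u_B(\bar\mu)+W)=0,\qquad \int U'\cdot\langle V\rangle\,\mathrm dx=0 \tag{S15}$$

for $(V,Z_2(0),\beta)$. We use Sobolev spaces of high order, anisotropic if $q=0$, with the weights $e^{\varepsilon|x|}$ and $e^{2\varepsilon|x|}$. For both weights the linearization at $\eta=0$ is invertible:

- For $n=0$, the operator $\mathcal H$ has kernel and cokernel $U'$. The constraint removes the kernel and $\beta$ fills the cokernel.
- For $|n|=1$, the weighted operator has index $4+3-8=-1$. The unknown $Z_2(0)$ raises it to zero. A null vector would be a bounded solution with $Z_1=0$, which section S4 excludes.
- For $|n|\ge2$, invertibility holds by the choice of $s$.

The remainder consists of smooth localized terms, terms of higher order in $(V,\beta,\varpi)$, and products of $W$ with $V$. These products have a small Lipschitz constant in $V$, because $W$ is uniformly small. They also have a small Lipschitz constant in $(Z_2(0),\beta)$ for the weaker weight, if $V$ is small for the stronger one.

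Equation (S15) thus defines a map of a ball of radius $C\eta$ in the stronger norm into itself, which contracts in the weaker norm. The ball is complete in that norm. The fixed point depends continuously on $Z_1(0)$ and equals the linear solution of section S4 up to $O(\eta^2)$. In particular, $\beta=O(\eta^2)$.

It remains to choose $Z_1(0)$ such that the orbit stays small. Let $J_j=|Z_j|^2/\eta^2$, $\Sigma=J_1+J_2$ and $\varkappa=\mathrm{Re}\,g_2/\mathrm{Re}\,g_1>1$. With a dot for the derivative with respect to $2\eta^2\,\mathrm{Re}\,g_1\,x$, Eq. (S14) gives

$$\dot\Sigma=(J_1-J_2)(\Sigma-1)+O(\eta^2),\qquad \dot J_2=J_2[1-\Sigma-(\varkappa-1)J_1]+O(\eta^2). \tag{S16}$$

By Eq. (S13) we can fix $J_*<1/2$ larger than the limiting initial value of $J_2/\Sigma$. Consider the box $|\Sigma-1|\le\epsilon_1$, $J_2\le J_*$ with a small fixed $\epsilon_1$. The flow enters through $J_2=J_*$ and leaves transversally through the two faces $\Sigma=1\pm\epsilon_1$.

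As $Z_1(0)$ varies, the initial data trace a curve in the box from one of these faces to the other. The data that leave through either face form two disjoint, nonempty, relatively open sets. Hence some orbit stays in the box for all $x\ge0$. For this orbit the second term of Eq. (S15) vanishes, so $u$ solves Eq. (1) exactly. By Eq. (S16), it has $\Sigma=1+O(\eta^2)$ for all $x\ge0$, and eventually $J_2=O(\eta^2)$.

To show convergence we use the variables $J_1$ and $Y=Z_2Z_1^*/(\eta|Z_1|)$, which are invariant under shifts of $\tau$. Apart from a uniform rotation of $Y$, their vector field is $C^1$-close to one with an equilibrium at $(1,0)$. The growth rates there are $1$ for $J_1$ and $-(\varkappa-1)/2$ for $Y$. The inverse of the linearization is bounded for every rotation rate, so an equilibrium $(J_1^\infty,Y^\infty)$ persists. It represents a traveling wave.

In a fixed neighborhood, $|J_1-J_1^\infty|^2-|Y-Y^\infty|^2$ increases at a rate bounded below by a multiple of the squared distance to this equilibrium. The orbit therefore converges to it exponentially, and the phase converges to that of the wave. Consequently,

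$$I=2\left(|Z_1(0)|^2+|Z_2(0)|^2\right)(1+o(1))\qquad(\eta\to0). \tag{S17}$$

Finally, we check the hypotheses of Result 2. Up to $O(\eta^2)$, the solution is the displaced front plus the linear solution of section S4, with the two plane waves replaced by $Z_j(x)$ in the far field. These amplitudes obey $|Z_j|\le2\eta$ and $|Z_j'|\le2\eta\delta$. By Eq. (S11), the bounds (3) hold with $C$ independent of $\delta$, once $\eta$ is small enough for the given $\delta$. All but $O(\eta^4)$ of the power lies at $\pm(\omega,q)$.

Result 2 now gives $\Delta p=2\Gamma|\theta_0|^2+o(\eta^2)$, where $\theta_0$ is the complex amplitude of section S4. Together with Eqs. (S13) and (S17), this is Eq. (7).
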